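\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,enumitem,cite}

\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oH}{\overline{H}_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large A short proof of the Green kernel estimates and the Poisson criterion\\[1.5mm]
for the Hardy operator on lattice graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the two main theorems of Chen, Hua and Xu on the Hardy operator $\cL_\mu=-\Delta+\mu H_0$ in $\Z^d$, $d\ge3$: the sharp fixed-pole estimates and uniqueness of the fundamental solution, and the summability criterion for the nonnegative Poisson problem.

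The barriers are built from powers of the free Green function, on which $\cL_\mu$ is computed by a single binomial expansion. The extremal case $\mu=-1$ needs no separate barrier, and no energy method or exhaustion is used. The only quoted result is the classical asymptotic formula for the free Green function.
\end{abstract}

\section{Introduction}

Let $d\ge3$. Two vertices of $\Z^d$ are neighbors, written $x\sim y$, when their Euclidean distance $|x-y|$ is one, and
$$\Delta u(x)=\sum_{y\sim x}\big(u(y)-u(x)\big).$$
Denote by $\Phi_d$ the positive solution of $-\Delta\Phi_d=\delta_0$ that vanishes at infinity. It is $\frac1{2d}$ times the Green function of the simple random walk, so by \cite[Theorem 4.3.1]{LL} there is $c_d>0$ with
\begin{equation}\label{free}
\Phi_d(x)=c_d|x|^{2-d}+O(|x|^{-d})\quad{\rm as}\ \,|x|\to\infty.
\end{equation}
Keller, Pinchover and Pogorzelski \cite{KPP} showed that
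$$\oH:=-\Phi_d^{-\frac12}\,\Delta\Phi_d^{\frac12}$$
is an optimal Hardy weight on $\Z^d$. Put $\rho(x)=(1+|x|^2)^{\frac12}$. We study the operator
$$\cL_\mu=-\Delta+\mu H_0,\qquad \mu\in\R,\qquad H_0=(1-\omega)\oH,\qquad \omega:\Z^d\to[0,1],$$
under one of the conditions
\begin{itemize}
\item[$(\cH_0)$] $\omega(x)\to0$ as $|x|\to\infty$;
\item[$(\cH_1)$] $\omega=O(\rho^{-\epsilon_0})$ for some $\epsilon_0\in(0,1)$.
\end{itemize}
These are the hypotheses of Chen, Hua and Xu \cite{CHX}, expressed through the relative defect $\omega$. For $\mu\ge-1$ set
$$\nu=\sqrt{1+\mu},\qquad \tau_c=\frac{2-d}2,\qquad \tau_\pm=\tau_c(1\mp\nu).$$
Solutions and supersolutions are always finite-valued, and $f\asymp g$ means that $f/g$ lies between two positive constants on $\Z^d$.

The first theorem deals with the point-source problem
\begin{equation}\label{point}
\cL_\mu u=\delta_\xi\quad{\rm in}\ \,\Z^d,\qquad u\ge0\quad{\rm in}\ \,\Z^d.
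\end{equation}

\begin{theorem}\label{th1}
Let $d\ge3$, and suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\mu>-1$ and $(\cH_0)$ holds, or
\item $\mu\ge-1$ and $(\cH_1)$ holds, with $H_0\not\equiv\oH$ if $\mu=-1$.
\end{enumerate}
For each $\xi\in\Z^d$ there is a smallest solution $\Phi_{d,\mu}(\cdot,\xi)$ of \eqref{point}. It is positive and tends to zero at infinity, and $\Phi_{d,\mu}(x,y)=\Phi_{d,\mu}(y,x)$ for all $x,y$.

In case $(a)$, to every $\theta\in(0,\tau_+-\tau_-)$ corresponds a constant $C_{\theta,\xi}\ge1$ with
\begin{equation}\label{est-a}
C_{\theta,\xi}^{-1}\,\rho(x-\xi)^{\tau_--\theta}\le\Phi_{d,\mu}(x,\xi)\le C_{\theta,\xi}\,\rho(x-\xi)^{\tau_-+\theta},\qquad\forall x\in\Z^d.
\end{equation}
In case $(b)$, there is a constant $C_\xi\ge1$ with
\begin{equation}\label{est-b}
C_\xi^{-1}\rho(x-\xi)^{\tau_-}\le\Phi_{d,\mu}(x,\xi)\le C_\xi\,\rho(x-\xi)^{\tau_-},\qquad\forall x\in\Z^d.
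\end{equation}
No other solution of \eqref{point} is $O(\rho^{\tau_-+\theta})$ for some such $\theta$ in case $(a)$, or $O(\rho^{\tau_-})$ in case $(b)$. Finally, for $\mu\ge0$,
\begin{equation}\label{est-c}
\Phi_{d,\mu}(x,\xi)\le\Phi_d(x-\xi)\le C_d\,\rho(x-\xi)^{2-d},\qquad\forall x\in\Z^d,
\end{equation}
with $C_d$ depending on $d$ alone.
\end{theorem}

The second theorem deals with the Poisson problem
\begin{equation}\label{poisson}
\cL_\mu u=g\quad{\rm in}\ \,\Z^d,\qquad u\ge0\quad{\rm in}\ \,\Z^d,
\end{equation}
where $g:\Z^d\to[0,\infty)$. A supersolution of \eqref{poisson} is a function $u\ge0$ with $\cL_\mu u\ge g$ in $\Z^d$. When $\mu\ge-1$, let
$$\M_\mu(g)=\sum_{x\in\Z^d}g(x)(1+|x|)^{\tau_-}.$$

\begin{theorem}\label{th2}
Let $d\ge3$ and $g\ge0$, and let $(\cH_1)$ hold.
\begin{enumerate}[label=(\roman*)]
\item Let $\mu\ge-1$, with $H_0\not\equiv\oH$ if $\mu=-1$. Then each of the three conditions
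\begin{enumerate}[label=(\alph*)]
\item $\M_\mu(g)<\infty$,
\item \eqref{poisson} has a supersolution,
\item \eqref{poisson} has a smallest solution
\end{enumerate}
implies the other two. The smallest solution is then
$$v_g(x)=\sum_{y\in\Z^d}\Phi_{d,\mu}(x,y)g(y),$$
which is zero for $g\equiv0$ and everywhere positive otherwise.
\item If $\mu\ge-1$ and $\M_\mu(g)=\infty$, then \eqref{poisson} has no supersolution.
\item If $\mu<-1$ and $g\not\equiv0$, then \eqref{poisson} has no supersolution.
\end{enumerate}
\end{theorem}

These results are due to Chen, Hua and Xu \cite[Theorems 1.1 and 1.2]{CHX}, who go on to apply them to semilinear inequalities; we do not revisit that application. For $\mu=-1$ they assume $H_0<\oH$ at every vertex, while one vertex is enough above. Some such condition is necessary, because $-\Delta-\oH$ is critical \cite{KPP}.

In \cite{CHX} the kernel is a limit of energy minimizers on balls, controlled by the Hardy inequality and the ground-state identity. The estimates rest on the asymptotics of $\oH$ and on expansions for power and logarithmic functions. The sharp lower bound and the uniqueness each use an additional large supersolution, which is a power for $\mu>-1$ and carries a logarithm for $\mu=-1$. Nonexistence uses an auxiliary potential and, in one of the two proofs for $\mu<-1$, the optimality of $\oH$ at infinity. More recently, in the course of a low-energy analysis of the resolvent, Lizama \cite{L} showed that the Green kernel times $|x|^{-\tau_c}$ has a positive limit for subcritical operators with a critical inverse-square tail. That finer result corresponds to the single value $\mu=-1$.

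Our proof is shorter for three reasons.
\begin{itemize}
\item We test $\cL_\mu$ on powers of $\Phi_d$. Harmonicity of $\Phi_d$ makes both the main term and the error multiples of $\oH$, so the size of $\oH$ is never needed. The same formula with a complex exponent settles $\mu<-1$.
\item We take lower barriers that decay slightly faster than $\rho^{\tau_-}$. They are negligible against the supersolution $\Phi_d^{1/2}$ even for $\mu=-1$, and the resulting bound is uniform in the exponent. Passing to the limit in the exponent gives the sharp estimate for all $\mu\ge-1$ at once.
\item We define the kernel as a sum over paths, possibly infinite. Symmetry and minimality are then immediate, and minimality yields finiteness, the upper bounds and the uniqueness.
\end{itemize}

Several ingredients are borrowed. In the continuum, powers of the Green function solve the Hardy equation exactly and oscillate beyond the Hardy constant; this is the basis of the work of Devyver, Fraas and Pinchover \cite{DFP}, and Lemma \ref{lm power} is an approximate discrete version. Identity \eqref{squares} is from \cite{KPP}, see also \cite{KL}. Path expansions are standard \cite{W}. Lemma \ref{lm green} is a form of the minimal growth property of Green functions \cite{DFP,KPPcrit} and of the Phragm\'en--Lindel\"of principle, see \cite{BMR} for Hardy potentials. The last step of the uniqueness proof is the classical fact that a Green function has no positive harmonic minorant, see \cite{FK} for graphs. From \cite{CHX} we keep the two-term shape of the barriers and the use of symmetry to pass from \eqref{est-b} to $\M_\mu(g)$. Apart from \eqref{free}, everything we use is proved below.

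Section 2 contains the maximum principle and the formula for powers. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4.

\section{Preliminary}

\subsection{Notation and maximum principle}

For $\Omega\subset\Z^d$, let $\partial\Omega$ be the set of vertices outside $\Omega$ that have a neighbor in $\Omega$. Write $w_+=\max\{w,0\}$ and $e_1=(1,0,\dots,0)$. Constants may depend on $d$, $\mu$, $H_0$ and the pole. We often use the operator in the form
\begin{equation}\label{form}
\cL_\mu u(x)=a(x)u(x)-\sum_{y\sim x}u(y),\qquad a:=2d+\mu H_0.
\end{equation}

\begin{lemma}\label{lm max}
Let $\mu\in\R$, $\Omega\subset\Z^d$ and $v>0$ in $\Z^d$. Suppose that
$$\cL_\mu w\le0\le\cL_\mu v\quad{\rm in}\ \,\Omega,\qquad w\le0\quad{\rm on}\ \,\partial\Omega,$$
and, if $\Omega$ is infinite, that $w_+=o(v)$ at infinity. Then $w\le0$ in $\Omega$.
\end{lemma}

\noindent{\bf Proof.} Otherwise $m=\sup_\Omega w/v$ is positive and is attained on a nonempty finite set. Take a point $x$ of this set with largest first coordinate. The function $z=mv-w$ is nonnegative on $\Omega\cup\partial\Omega$, vanishes at $x$, and is positive at $x+e_1$. By \eqref{form}, $\cL_\mu z(x)<0$, whereas $\cL_\mu z\ge0$ in $\Omega$.
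\hfill$\Box$

\subsection{Power expansion}

Let $h=c\,\Phi_d^{1/2}$, where $c>0$ is so small that $h<1$ in $\Z^d$. By \eqref{free},
\begin{equation}\label{h}
h\asymp\rho^{\tau_c},\qquad \frac{h(y)}{h(x)}=1+O\big(\rho(x)^{-1}\big)\quad{\rm for}\ \,y\sim x.
\end{equation}
For $s\in\mathbb C$ define
$$\psi_s:=h^{1+s}.$$
In particular, $\psi_\nu\asymp\rho^{\tau_-}$ when $\mu\ge-1$.

\begin{lemma}\label{lm power}
We have $\oH\ge0$ and $\oH(0)>0$. For every $\mu\in\R$,
\begin{equation}\label{power}
\cL_\mu\psi_s=\Big(1+\mu-s^2+O(\rho^{-1}+\omega)\Big)\oH\,\psi_s\quad{\rm in}\ \,\Z^d\setminus\{0\},
\end{equation}
uniformly for $s$ in bounded subsets of $\mathbb C$.
\end{lemma}

\noindent{\bf Proof.} Fix $x$, and put $t_y=h(y)/h(x)-1$ for $y\sim x$. Dividing $\Delta\Phi_d(x)=-\delta_0(x)$ by $\Phi_d(x)$ gives $\sum_{y\sim x}(2t_y+t_y^2)=-\delta_0(x)/\Phi_d(0)$. Hence
\begin{equation}\label{squares}
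\oH(x)=-\sum_{y\sim x}t_y=\frac12\sum_{y\sim x}t_y^2+\frac{\delta_0(x)}{2\Phi_d(0)},
\end{equation}
which proves the first assertion. By \eqref{h}, $t_y=O(\rho(x)^{-1})$ and $1+t_y$ stays in a fixed compact subset of $(0,\infty)$. Therefore, uniformly for bounded $s$,
$$(1+t_y)^{1+s}-1=(1+s)t_y+\frac{s(1+s)}2\,t_y^2+O\big(\rho(x)^{-1}t_y^2\big).$$
For $x\ne0$, summing over $y\sim x$ and using \eqref{squares}, we obtain
$$-\frac{\Delta\psi_s(x)}{\psi_s(x)}=\Big((1+s)-s(1+s)+O\big(\rho(x)^{-1}\big)\Big)\oH(x).$$
Adding $\mu H_0=\mu(1-\omega)\oH$ gives \eqref{power}.
\hfill$\Box$

\section{Fundamental solutions}

In this section $\mu\ge-1$. By the definition of $\oH$,
\begin{equation}\label{super}
\cL_\mu h=(\oH+\mu H_0)h\ge0\quad{\rm in}\ \,\Z^d,
\end{equation}
and so $a>0$ by \eqref{form}. We may thus define
$$\Phi_{d,\mu}(x,y):=\sum_{n\ge0}\ \sum_{x=x_0\sim x_1\sim\cdots\sim x_n=y}\frac1{a(x_0)a(x_1)\cdots a(x_n)}\ \in(0,\infty].$$
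Reversing the paths shows that this kernel is symmetric. For $g:\Z^d\to[0,\infty)$ let $v_g=\sum_y\Phi_{d,\mu}(\cdot,y)g(y)$, with the convention $\infty\cdot0=0$.

\begin{lemma}\label{lm min}
\begin{enumerate}[label=(\roman*)]
\item If $u\ge0$ and $\cL_\mu u\ge g$ in $\Z^d$, then $u\ge v_g$.
\item If $v_g$ is finite at one vertex, then it is finite everywhere and $\cL_\mu v_g=g$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} The map $Tu(x)=a(x)^{-1}\big(g(x)+\sum_{y\sim x}u(y)\big)$ preserves order. By induction, $T^n0$ is the contribution to $v_g$ of the paths with fewer than $n$ steps, so $T^n0$ increases to $v_g$. In $(i)$ we have $u\ge Tu$, hence $u\ge T^nu\ge T^n0$ for all $n$. For $(ii)$, let $n\to\infty$ in $T^{n+1}0=T(T^n0)$ to get $v_g=Tv_g$. This identity carries finiteness from a vertex to its neighbors, and for finite $v_g$ it says that $\cL_\mu v_g=g$.
\hfill$\Box$\medskip

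Fix $\xi\in\Z^d$ and write $G=\Phi_{d,\mu}(\cdot,\xi)=v_{\delta_\xi}$. By Lemma \ref{lm min}, if $G$ is finite at one vertex, it is the smallest solution of \eqref{point}.

\begin{lemma}\label{lm green}
Assume that $G$ is finite. Let $K$ be a finite set containing $\xi$, and let $v>0$ in $\Z^d$ satisfy $\cL_\mu v\ge0$ outside $K$.
\begin{enumerate}[label=(\roman*)]
\item We have $G\le(\max_KG/v)\,v$ in $\Z^d$.
\item If $w\ge0$, $\cL_\mu w\le0$ outside $K$ and $w=o(v)$ at infinity, then $w\le(\max_Kw/G)\,G$ in $\Z^d$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} $(i)$ Let $C=\max_KG/v$ and $u=\min\{G,Cv\}$. At a vertex where $u=G$, \eqref{form} gives $\cL_\mu u\ge\cL_\mu G=\delta_\xi$. Any other vertex lies outside $K$, and there $\cL_\mu u\ge C\cL_\mu v\ge0=\delta_\xi$. Thus $G\le u\le Cv$ by Lemma \ref{lm min}$(i)$.

$(ii)$ Apply Lemma \ref{lm max} to $w-(\max_Kw/G)\,G$ in $\Omega=\Z^d\setminus K$.
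\hfill$\Box$\medskip

We now come to the sharp estimate.

\begin{proposition}\label{pr sharp}
Let $\mu\ge-1$ and let $(\cH_1)$ hold. If $G$ is finite, then $G\asymp\rho^{\tau_-}$.
\end{proposition}

\noindent{\bf Proof.} Put $\eta=\epsilon_0/(d-2)$, so that $\rho^{-1}+\omega=O(h^{2\eta})$. Since $h<1$, formula \eqref{power} provides a constant $C_0$ such that, for all $s\in[\nu,\nu+\eta]$,
$$\big|\cL_\mu\psi_s-(\nu^2-s^2)\oH\psi_s\big|\le C_0\oH\,\psi_{\nu+2\eta}\quad{\rm in}\ \,\Z^d\setminus\{0\}.$$
Here $\nu^2-s^2$ is nonpositive, vanishes at $s=\nu$, and is at most $-\eta^2$ at $s=\nu+\eta$. Hence the positive functions
$$\overline u:=\psi_\nu-\psi_{\nu+\eta},\qquad \underline u_s:=\psi_s+\psi_{\nu+\eta}\quad(\nu<s\le\nu+\eta)$$
satisfy
$$\max\big\{-\cL_\mu\overline u,\ \cL_\mu\underline u_s\big\}\le\big(2C_0h^\eta-\eta^2\big)\oH\,\psi_{\nu+\eta}\le0$$
outside a finite set $K\supset\{0,\xi\}$ that does not depend on $s$.

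Lemma \ref{lm green}$(i)$ gives $G\le C\overline u\le C\psi_\nu$. On the other hand, $\underline u_s\le2$, and $\underline u_s=o(h)$ because $s>\nu\ge0$. In view of \eqref{super}, Lemma \ref{lm green}$(ii)$ applies with $v=h$ and gives
$$\psi_s\le\underline u_s\le\frac2{\min_KG}\,G\quad{\rm in}\ \,\Z^d.$$
Letting $s\downarrow\nu$ at each vertex, we conclude that $G\asymp\psi_\nu\asymp\rho^{\tau_-}$.
\hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{th1}.} \textit{Existence, minimality and decay.}
The function $f=\cL_\mu h$ in \eqref{super} is positive at some vertex $z$. Indeed, for $\mu>-1$ we may take $z=0$, since $\oH+\mu H_0\ge\min\{1,1+\mu\}\oH$, and for $\mu=-1$ this is the assumption $H_0\not\equiv\oH$. By symmetry and Lemma \ref{lm min}$(i)$,
$$G(z)f(z)\le v_f(\xi)\le h(\xi).$$
Thus $G$ is finite, and it is the smallest solution of \eqref{point}. Lemma \ref{lm green}$(i)$ with $v=h$ shows that $G$ tends to zero at infinity.

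\smallskip
\noindent\textit{Bounds.}
If $\mu\ge0$, then $\cL_\mu\Phi_d(\cdot-\xi)\ge\delta_\xi$, and \eqref{est-c} follows from Lemma \ref{lm min}$(i)$ and \eqref{free}. Since $\rho(\cdot-\xi)\asymp\rho$, estimate \eqref{est-b} is Proposition \ref{pr sharp}.

In case $(a)$, put $\kappa=\theta/|\tau_c|\in(0,2\nu)$, so that $\psi_{\nu\mp\kappa}\asymp\rho^{\tau_-\pm\theta}$. As $|\nu-\kappa|<\nu<\nu+\kappa$ and $\omega\to0$, formula \eqref{power} gives
$$\cL_\mu\psi_{\nu+\kappa}\le0\le\cL_\mu\psi_{\nu-\kappa}$$
outside a finite set. The upper bound in \eqref{est-a} follows from Lemma \ref{lm green}$(i)$ with $v=\psi_{\nu-\kappa}$, and the lower bound from Lemma \ref{lm green}$(ii)$ with $w=\psi_{\nu+\kappa}$ and $v=h$.

\smallskip
\noindent\textit{Uniqueness.}
Let $u$ solve \eqref{point} and obey the stated upper bound. Then $u\le CG$ for some $C>1$. In case $(b)$ this follows from \eqref{est-b}. In case $(a)$, choose $s\in(-\nu,\nu-\kappa)$. Then $u=o(\psi_s)$, and $\cL_\mu\psi_s\ge0$ outside a finite set by \eqref{power}, so Lemma \ref{lm green}$(ii)$ applies.

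Now $(CG-u)/(C-1)$ also solves \eqref{point}. By minimality it is at least $G$, which means that $u\le G$. Since also $u\ge G$, we have $u=G$.
\hfill$\Box$

\section{Poisson problem in $\Z^d$}

\subsection{Existence}

\begin{proposition}\label{pr exist}
Under the assumptions of Theorem \ref{th2}$(i)$, if $\M_\mu(g)<\infty$, then $v_g$ is the smallest solution of \eqref{poisson}.
\end{proposition}

\noindent{\bf Proof.} By symmetry and \eqref{est-b},
$v_g(0)=\sum_y\Phi_{d,\mu}(y,0)g(y)\le C\M_\mu(g)<\infty$.
The claim now follows from Lemma \ref{lm min}.
\hfill$\Box$

\subsection{Nonexistence}

The next statement includes the case $\mu=-1$, $H_0\equiv\oH$.

\begin{proposition}\label{pr nec}
Let $\mu\ge-1$ and let $(\cH_1)$ hold. If \eqref{poisson} has a supersolution $u$, then $\M_\mu(g)<\infty$.
\end{proposition}

\noindent{\bf Proof.} We may assume that $g(\xi)>0$ for some $\xi$. Lemma \ref{lm min}$(i)$ gives $u\ge v_g\ge g(\xi)\Phi_{d,\mu}(\cdot,\xi)$, so $\Phi_{d,\mu}(\cdot,\xi)$ is finite. By symmetry and Proposition \ref{pr sharp}, there is $c>0$ with
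$$u(\xi)\ge v_g(\xi)=\sum_{y\in\Z^d}\Phi_{d,\mu}(y,\xi)g(y)\ge c\,\M_\mu(g),$$
and the claim follows.
\hfill$\Box$

\begin{proposition}\label{pr osc}
Let $\mu<-1$ and let $(\cH_0)$ hold. If $u\ge0$ and $\cL_\mu u\ge0$ in $\Z^d$, then $u\equiv0$.
\end{proposition}

\noindent{\bf Proof.} Suppose that $u\not\equiv0$. By \eqref{form}, all neighbors of a zero of $u$ are zeros, so $u>0$ in $\Z^d$. Set
$$k=\sqrt{-1-\mu},\qquad \phi=-k\log h,\qquad w=\psi_0+2\,{\rm Re}\,\psi_{ik}=h\,(1+2\cos\phi).$$
The number $1+\mu-s^2$ equals $-k^2$ at $s=0$ and vanishes at $s=ik$, and $|\psi_{ik}|=h$. By \eqref{power} and \eqref{h}, for all $x$ outside a finite set $K$,
$$\cL_\mu w(x)=\big(-k^2+o(1)\big)\oH(x)h(x)\le0,\qquad \max_{y\sim x}|\phi(y)-\phi(x)|\le1.$$
Since $\phi\to+\infty$ at infinity, for a large integer $n$ the shell
$$\Omega=\Big\{x\in\Z^d:\ |\phi(x)-2\pi n|<\frac{2\pi}3\Big\}$$
is finite and disjoint from $K$. It is also nonempty, because the sequence $\phi(je_1)$, $j\ge1$, tends to infinity with steps eventually at most $1$. On $\partial\Omega$ we have $\frac{2\pi}3\le|\phi-2\pi n|\le\frac{2\pi}3+1<\pi$, hence $w\le0$. Lemma \ref{lm max} with $v=u$ gives $w\le0$ in $\Omega$. But $\cos\phi>-\frac12$ in $\Omega$, a contradiction.
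\hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{th2}.}
In part $(i)$, Proposition \ref{pr exist} gives $(a)\Rightarrow(c)$ together with the formula for the smallest solution, whose positivity for $g\not\equiv0$ comes from that of the kernel. Every solution is a supersolution, so $(c)\Rightarrow(b)$. Proposition \ref{pr nec} gives both $(b)\Rightarrow(a)$ and part $(ii)$. Part $(iii)$ follows from Proposition \ref{pr osc}, since $u\equiv0$ is not a supersolution when $g\not\equiv0$.
\hfill$\Box$

\end{document}
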